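# Frolík's Problem and the Complexity of Absolute $F_{\sigma\delta}$ Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** In 1963 Frolík asked for a description of the spaces which are $F_{\sigma\delta}$ in every compactification. Kovařík asked the same about Banach spaces with the weak topology. We show that ZFC cannot prove any description logically simpler than the definition. Precisely, if $V=L$, the class of absolute $F_{\sigma\delta}$ spaces is $\Pi^1_2$-complete over the hereditarily countable sets. This holds already for Banach spaces with an unconditional basis, and it rules out a characterization of the usual kind by complete sequences of covers. The main step is a theorem of ZFC. To each $W\subset 2^{<\omega_1}$ we assign a Banach space which is absolutely $F_{\sigma\delta}$ if $W$ meets every branch in a non-stationary set, and which otherwise fails to be $\mathcal F$-Borel in some compactification. We also find a Banach space which is absolutely $F_{\sigma\delta}$ if and only if $\mathfrak b>\omega_1$.

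## 1 Introduction

Topological spaces are assumed to be Tychonoff and Banach spaces to be real. A Banach space carries its weak topology and its bidual the weak$^*$ topology. Distances and boundedness refer to the norm. The *$\mathcal F$-Borel* sets are those generated from closed sets by countable unions and intersections.

**Definition 1.1** (Absoluteness)**.** A space is an *$F_{\sigma\delta}$ space* if it is $F_{\sigma\delta}$ in some compactification. It is *absolutely $F_{\sigma\delta}$* (*absolutely $\mathcal F$-Borel*) if it is $F_{\sigma\delta}$ ($\mathcal F$-Borel) in every compactification.

A sequence of covers is *complete* if each filter containing a member of every cover has an accumulation point. Frolík [Fro] proved that the $F_{\sigma\delta}$ spaces are those with a complete sequence of countable closed covers. He also posed the first of the following problems.

**Problem 1.2** ([Fro, Problem 1])**.** Characterize the absolute $F_{\sigma\delta}$ spaces.

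**Problem 1.3** ([Kov, Chapter I, Problem 1(ii)])**.** Characterize the Banach spaces which are absolutely $F_{\sigma\delta}$.

Talagrand [Tal2] constructed an $F_{\sigma\delta}$ space which is not absolutely $\mathcal F$-Borel, and another non-absolute example appears in [AAM1]. By contrast, the Borel classes built from the algebra generated by open sets are absolute [HS]. The metric version of Problem 1.2 has a solution by complete sequences of $\sigma$-discrete closed covers [JK].

Kalenda and Kovařík [KK] proved that a complete sequence of countable *disjoint* $F_\sigma$ covers is sufficient for absoluteness. They deduced that hereditarily Lindelöf $F_{\sigma\delta}$ spaces, and so separable Banach spaces, are absolutely $F_{\sigma\delta}$. They also raised the possibility that some condition between theirs and Frolík's solves Problem 1.2. Kovařík [Kov] developed the theory for the higher $\mathcal F$-Borel classes, where a characterization was likewise left open.

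We give a negative answer to both problems, and to their versions for all higher classes. A characterization of Frolík's type says that *there are* covers such that *all* filters behave well. The definition of absoluteness says that for *all* compactifications *there is* a representation. We prove that, consistently with ZFC, the order of these two quantifiers cannot be reversed.

Section 2 states the results and Section 3 collects preliminaries. The spaces are built in Section 4. Sections 5 and 6 give criteria for their absoluteness and non-absoluteness, and Section 7 derives the main results.

## 2 Main Results and Open Problems

Let $T=2^{<\omega_1}$. We write $|t|$ for the length of $t$, and $s\sqsubset t$ if $s$ is an initial segment of $t$, possibly equal to $t$. Elements of $2^{\omega_1}$ are called *branches*. A set $W\subset T$ is *thin* if $\{\delta<\omega_1 : b|\delta\in W\}$ is non-stationary for every branch $b$.

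**Theorem 2.1** (Absoluteness detects thinness)**.** *There is a Banach space with a $1$-unconditional basis $(e_\gamma)_{\gamma\in\Gamma}$, $|\Gamma|=\mathfrak c$, and a map $\gamma\mapsto t_\gamma\in T$ with the following properties. For $W\subset T$ let*
$$E_W=\overline{\operatorname{span}}\{e_\gamma: t_\gamma\in W\},\qquad X_W=\{e_\gamma:t_\gamma\in W\}\cup\{0\}.$$

*(i) $E_W$ is $F_{\sigma\delta}$ in its bidual, and $X_W$ is an $F_{\sigma\delta}$ space with at most one non-isolated point.*

*(ii) If $W$ is thin, then $E_W$ and $X_W$ are absolutely $F_{\sigma\delta}$.*

*(iii) If $W$ is not thin, then neither space is absolutely $\mathcal F$-Borel.*

To exclude a characterization, we must say what counts as one. Let $\mathbb H$ be the set of hereditarily countable sets. It has size $\mathfrak c$ and is closed under countable sequences. Hence relations on $\mathbb H$, and families of $\mathfrak c$ subsets of $\mathbb H$, can be regarded as subsets of $\mathbb H$.

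A *code* of a space of size and weight at most $\mathfrak c$ consists of a copy $X\subset\mathbb H$ of the space and a base indexed by $\mathbb H$. For a Banach space, the code may also include the linear operations, the norm and the dual.

**Definition 2.2** (Second-order classes)**.** A class $\mathcal P$ of subsets of $\mathbb H$ is $\Pi^1_2$ if there are a first-order sentence $\varphi$ and a parameter $A_0\subset\mathbb H$ such that
$$A\in\mathcal P\iff(\forall U\subset\mathbb H)(\exists V\subset\mathbb H):\ (\mathbb H,\in,A_0,A,U,V)\models\varphi. \tag{2.1}$$
Complements of $\Pi^1_2$ classes are $\Sigma^1_2$. A map $A\mapsto A'$ is *definable* if a fixed first-order formula defines $A'$ in $(\mathbb H,\in,A_1,A)$, for a fixed $A_1\subset \mathbb H$. A $\Pi^1_2$ class is *$\Pi^1_2$-complete* if every $\Pi^1_2$ class is its preimage under a definable map.

These classes are much larger than the projective classes of the same names. Quantifiers over points, reals, basic open sets and countable sequences of these are all first-order here.

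We use the following consequence of Devlin's principle $\diamondsuit^\sharp$. It implies CH.

> $(\sharp)$ There are countable families $\mathcal N_\delta$ of subsets of $\delta$, for $\delta<\omega_1$, with two properties.
>
> (a) For each $V\subset\omega_1$ we have $V\cap\delta\in\mathcal N_\delta$ for all $\delta$ in a club.
>
> (b) Let $\mathfrak A$ be a structure on $\omega_1$ with finitely many relations, and let $\varphi$ be a first-order sentence with $(\mathfrak A,V)\models\varphi$ for all $V\subset\omega_1$. Then for stationarily many $\delta$ we have $(\mathfrak A|\delta,V)\models\varphi$ for all $V\in\mathcal N_\delta$.

This principle holds if $V=L$; see [Dev, Theorem 5] and [FMR1, Section 2]. It can also be obtained over any model by countably closed forcing: first force CH, then use [FMR2, Section 4].

**Theorem 2.3** (Complexity of Frolík's problem)**.** *The class of codes of absolute $F_{\sigma\delta}$ spaces is $\Pi^1_2$. If $(\sharp)$ holds, then:*

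*(i) This class is $\Pi^1_2$-complete.*

*(ii) No $\Sigma^1_2$ condition on codes is both necessary for being absolutely $F_{\sigma\delta}$ and sufficient for being absolutely $\mathcal F$-Borel.*

*Both assertions are witnessed by the spaces $X_W$ alone, and also by the Banach spaces $E_W$ alone.*

Part (ii) covers the absolute version of every $\mathcal F$-Borel class from $F_{\sigma\delta}$ upwards. For Banach spaces, it excludes descriptions by the existence of an equivalent norm, a Markushevich basis or a sequence of decompositions, with properties tested on sequences of vectors and functionals. For covers it gives the following.

**Corollary 2.4** (No description by covers)**.** *Assume $(\sharp)$, and let $\Psi$ be any $\Sigma^1_2$ property of a coded space together with a sequence of countable covers. Then the existence of a complete sequence of countable covers with property $\Psi$ does not characterize absolute $F_{\sigma\delta}$ spaces. Hence, if ZFC is consistent, it proves no such characterization.*

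*Proof.* Suppose a filter on a coded space witnesses that a sequence of covers is not complete. Then so does a subfilter generated by $\mathfrak c$ sets: keep one set for each cover and one for each point. Thus completeness needs just one universal quantifier over subsets of $\mathbb H$. The whole condition is therefore $\Sigma^1_2$, and Theorem 2.3 applies. $\square$

For example, $\Psi$ may require the covers to be closed, $F_\sigma$, disjoint, point-finite or closure-preserving. The next two results are theorems of ZFC.

**Theorem 2.5** (An undecidable example)**.** *There is an explicitly defined Banach space with an unconditional basis which is absolutely $F_{\sigma\delta}$ if and only if $\mathfrak b>\omega_1$.*

**Corollary 2.6** (Changing absoluteness by forcing)**.** *There are Banach spaces $E_0,E_1$ and a forcing which adds no countable sequences of ordinals and changes neither space nor its dual, with the following property. In the ground model, $E_1$ is absolutely $F_{\sigma\delta}$ and $E_0$ is not. In the extension, $E_0$ is absolutely $F_{\sigma\delta}$ and $E_1$ is not.*

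The unit ball of $E_T$ is $F_{\sigma\delta}$ in the bidual ball and contains $X_T$ as a closed subset. So it is not absolutely $F_{\sigma\delta}$, which answers a question from [Kov, Section IV.2].

Theorem 2.3 shows that a $\Sigma^1_2$ characterization cannot be proved. We do not know whether one can be refuted in ZFC alone.

**Problem 2.7.** Is it consistent that the codes of absolute $F_{\sigma\delta}$ spaces form a $\Sigma^1_2$ class?

## 3 Preliminaries

### 3.1 Compactifications and Their Fibres

Every $F_{\sigma\delta}$ space is Lindelöf, hence normal. We may therefore apply the following fact to it.

**Lemma 3.1** (Closed subspaces, [Kov, Section III.3])**.** *If $Y$ is closed in a normal space $X$, then each compactification of $Y$ is the closure of $Y$ in some compactification of $X$. Hence if $X$ is absolutely $F_{\sigma\delta}$, or absolutely $\mathcal F$-Borel, then so is $Y$.*

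Let $L$ be a compactification of a Banach space $E$, and let $R$ be the closure of $\{(x,x):x\in E\}$ in $E^{**}\times L$. The *fibre* of $y\in L$ is the closed set $R(y)=\{z:(z,y)\in R\}$. For compact $A\subset E^{**}$, let $\widehat A$ be the union of all fibres which meet $A$. Part (iv) below is a version of the criterion in [KK, Section 3].

**Lemma 3.2** (Properties of fibres)**.**

*(i) $R(x)=\{x\}$ for $x\in E$, and $R(y)\cap E=\emptyset$ for $y\notin E$.*

*(ii) $\widehat A$ is closed and $\widehat A\cap E=A\cap E$.*

*(iii) Let $A_0\supset A_1\supset\cdots$ be compact with $\bigcap A_i\subset E$, and let $z_i\in\widehat{A_i}$. Then each subsequence of $(z_i)$ has a cluster point in $E$.*

*(iv) Suppose there are countably many $\sigma$-compact sets $H$ with $E\subset H\subset E^{**}$, such that each $R(y)$ with $y\notin E$ misses one of them. Then $E$ is $F_{\sigma\delta}$ in $L$.*

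*Proof.* If $(z,y)\in R$, some net in $E$ converges to $z$ in $E^{**}$ and to $y$ in $L$. If either limit lies in $E$, the limits coincide. This gives (i).

Put $A^L=\{y:R(y)\cap A\ne\emptyset\}$. For compact $A$, this is a projection of the compact set $R\cap(A\times L)$. Then $\widehat A$ is the projection of the closed set $R\cap(E^{**}\times A^L)$ along a compact factor. With (i), this gives (ii). In (iv), the sets $H^L$ are $\sigma$-compact and their intersection is $E$.

The assumptions of (iii) pass to subsequences, so it suffices to treat the whole sequence. Choose $y_i\in L$ and $a_i\in A_i$ with $a_i,z_i\in R(y_i)$. The pairs $(a_i,y_i)$ have a cluster point $(x,y)\in R$ with $x\in E$, so $y=x$. Given a closed neighborhood $V$ of $x$ in $E^{**}$, take an open $U\subset L$ with $x\in U\cap E\subset V$. The fibres of points of $U$ lie in $V$. Hence $z_i\in V$ for infinitely many $i$. $\square$

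We also need a classical result on measures.

**Lemma 3.3** (Rosenthal [Ros])**.** *Let $(\mu_i)$ be a uniformly bounded sequence of finitely additive real measures defined on all subsets of $\omega$, and let $\varepsilon>0$. There is an infinite $S\subset\omega$ with $|\mu_i|(S\setminus\{i\})<\varepsilon$ for all $i\in S$.*

### 3.2 Small Sets of Sequences

A subset of $\omega^\omega$ is *$\sigma$-bounded* if it is covered by countably many compact sets. The least size of a set which is not $\sigma$-bounded is $\mathfrak b$.

Call $\Lambda\subset T$ *small* if there are $\alpha<\omega_1$ and countably many branches such that each $t\in\Lambda$ with $|t|>\alpha$ is an initial segment of one of them. Small sets form a $\sigma$-ideal.

**Lemma 3.4** (Splitting non-small sets)**.** *Let $\Lambda_0\supset\Lambda_1\supset\cdots$ be subsets of $T$ which are not small. Then there are $w_i\in\Lambda_i$ and ordinals $\xi_i$ such that $\xi_0,\dots,\xi_i<|w_i|$, and $w_l(\xi_i)\neq w_i(\xi_i)$ whenever $i<l$.*

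*Proof.* Take an ultrafilter on $T$ containing all $\Lambda_i$ and no small set. For $\xi<\omega_1$, let $b(\xi)\in\{0,1\}$ be the value for which the ultrafilter contains $\{w:\xi<|w|,\ w(\xi)=b(\xi)\}$. The initial segments of $b$ form a small set. So we can recursively choose $w_i\in\Lambda_i$ which agrees with $b$ at $\xi_0,\dots,\xi_{i-1}$ and is not an initial segment of $b$. Then choose $\xi_i$ with $w_i(\xi_i)\ne b(\xi_i)$. $\square$

## 4 Thread Spaces

### 4.1 Threads

The following construction is a variant of the Reznichenko families of trees [AAM1, AAM2]. We arrange it along ladders in $\omega_1$, as in the graphs of Hajnal and Máté [HM]. Infinite admissible threads will play the role of Talagrand's broom sets [Tal2].

**Definition 4.1** (Points and threads)**.** We define points, and the finite threads ending in them, by recursion on $|t|$. A *point* with *label* $t_\gamma=t\in T$ and *height* $h(\gamma)=|t|$ is a triple $\gamma=(t,(\tau^n_\gamma)_{n\in\omega},\pi_\gamma)$ such that:

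- $(\tau_\gamma^n)_n$ is a sequence in $\omega^\omega$ with no cluster point;
- $\pi_\gamma$ is a countable, possibly empty, family of pairwise disjoint finite threads, whose points are labelled by proper initial segments of $t$;
- for each $\alpha<|t|$, only finitely many points of these threads have height at most $\alpha$.

The *finite threads* ending in $\gamma$ are the sequences $(\gamma)$ and $q^\frown\gamma$ for $q\in\pi_\gamma$. An *infinite thread* is an $\omega$-sequence whose non-empty finite initial segments are threads.

The *type* of $\gamma$ is $\tau_\gamma=\tau^0_\gamma$. A thread $(\gamma_0,\gamma_1,\dots)$ is *admissible* if each $\gamma_n$ has type $\tau^n_{\gamma_0}$.

Let $\Gamma$ be the set of all points. Then $\Gamma\subset\mathbb H$ and $|\Gamma|=\mathfrak c$. Labels strictly increase along a thread, so we identify threads with their ranges. We use the following notation.

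- $\mathcal B$ is the family of infinite admissible threads, and $t_B=\bigcup_{\gamma\in B}t_\gamma$ for $B\in\mathcal B$.
- $\mathcal C$ is the family of all subsets of admissible threads. It contains all singletons.
- $\Gamma^b=\{\gamma:t_\gamma\sqsubset b\}$ for a branch $b$.
- $c_0=0$, and $c_n(\gamma)=\max_{i<n}\tau_\gamma(i)$ for $n\geq1$.

A function $d$ with values in $\omega$ is *bounded along* an ultrafilter $p$ if $\{d\le j\}\in p$ for some $j$.

**Lemma 4.2** (Properties of threads)**.**

*(i) Two threads with two common points coincide up to the higher of these points. In particular, distinct members of $\mathcal B$ have finite intersection.*

*(ii) If all three-element subsets of an infinite set $F$ belong to $\mathcal C$, then $F\in\mathcal C$.*

*(iii) If a free ultrafilter $p$ contains a member of $\mathcal B$, then $c_n$ is unbounded along $p$ for all large $n$.*

*Proof.* (i): If $\beta$ precedes $\gamma$ on a thread, the part of the thread before $\gamma$ is the unique member of $\pi_\gamma$ containing $\beta$.

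(ii): Points of $F$ have distinct heights; let $\beta$ be the lowest. For $\gamma\in F\setminus\{\beta\}$, let $q_\gamma$ be the unique thread through $\beta$ which ends in $\gamma$. It is admissible. If $\gamma'\in F$ is higher than $\gamma$, a thread through $\beta,\gamma,\gamma'$ shows that $q_\gamma\sqsubset q_{\gamma'}$. So the union of the $q_\gamma$ is an admissible thread containing $F$.

(iii): The sequence $(c_n)$ is non-decreasing. If every $c_n$ is bounded along $p$, then $\tau_\gamma$ converges along $p$. The limit is a cluster point of the sequence of types of an admissible thread, which is impossible. $\square$

### 4.2 The Norm

We use norms given by families of sets, in the manner of Talagrand's adequate families [Tal1].

**Definition 4.3** (Thread spaces)**.** Let $\mathcal D_n$ consist of the unions $\bigcup_{i\in\omega}F_i$ such that $F_i\in\mathcal C$, $F_i\subset\{c_n\ge i\}$, and points from different $F_i$ have incomparable labels. For $x\in c_{00}(\Gamma)$ put
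$$\|x\|_n=\sup_{D\in\mathcal D_n}\sum_{\gamma\in D}|x(\gamma)|,\qquad \|x\|=\sup_{n\in\omega}2^{-n}\|x\|_n .$$
For $\Delta\subset\Gamma$, let $E_\Delta$ be the completion of $(c_{00}(\Delta),\|\cdot\|)$, and let $X_\Delta=\{e_\gamma:\gamma\in\Delta\}\cup\{0\}$. The spaces of Theorem 2.1 correspond to $\Delta=\{\gamma:t_\gamma\in W\}$.

We have $\mathcal C=\mathcal D_0\subset\mathcal D_1\subset\cdots$. Directly from the definition,
$$\|x\|_n\le(j+1)\|x\|_0\ \text{ if }\operatorname{supp}x\subset\{c_n\le j\},\qquad \|x\|=\|x\|_0\ \text{ if }\operatorname{supp}x\subset\Gamma^b. \tag{4.1}$$
The unit vectors form a normalized $1$-unconditional basis. The coordinate functionals show that $X_\Delta$ is closed in $E_\Delta$ and that each $e_\gamma$ is isolated in $X_\Delta$.

Until the end of Section 6, we fix $\Delta$ and write $E=E_\Delta$. For $G\subset\Gamma$, let $P_G$ denote both the coordinate projection onto $G\cap\Delta$ and its second adjoint. For an ultrafilter $p$ on $\Delta$, let $e_p=\lim_{p}e_\gamma\in E^{**}$. We say that $p$ *contains* $G$ if $G\cap\Delta\in p$. In that case $P_Ge_p=e_p$, and otherwise $P_Ge_p=0$. A functional has *order $n$* if it is $\|\cdot\|_n$-bounded on $c_{00}(\Delta)$.

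**Lemma 4.4** (Functionals)**.**

*(i) Let $G\subset\Delta$ and $\eta>0$, and let $f\in E^*$ be $\|\cdot\|_0$-bounded on $c_{00}(G)$. Then $I=\{\gamma\in G:|f(e_\gamma)|\ge\eta\}$ is covered by finitely many members of $\mathcal C$.*

*(ii) The functionals of finite order are norm dense in $E^*$. Every functional has countable support.*

*(iii) Let $p$ be a free ultrafilter containing no member of $\mathcal B$, and let $c_n$ be bounded along $p$. Then $e_p$ vanishes on all functionals of order $n$.*

*Proof.* (i): Applying $f$ to signed sums of unit vectors, we get a constant $C$ with
$$|a|\le C\max_{F\in\mathcal C}|a\cap F|\quad\text{for all finite }a\subset I. \tag{4.2}$$
Suppose that distinct $B_1,\dots,B_r\in\mathcal B$ meet $I$ in infinite sets. Choose $r$-element sets $a_i\subset (I\cap B_i)\setminus\bigcup_{l\ne i}B_l$.

No thread contains two points of $a_i$ and two points of $a_l$, where $i\neq l$. Indeed, suppose the highest of the four lies in $a_l$. By Lemma 4.2(i), all four then lie in $B_l$, contrary to the choice of $a_i$. So (4.2), applied to $\bigcup a_i$, gives $r^2\le 2Cr$.

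Thus only finitely many members of $\mathcal B$ meet $I$ in an infinite set. Remove them from $I$. The remainder has no infinite subset in $\mathcal C$. If it were infinite, Ramsey's theorem and Lemma 4.2(ii) would give an infinite subset with no triple in $\mathcal C$. This contradicts (4.2).

(ii): The diagonal map embeds $c_{00}(\Delta)$ isometrically into the $c_0$-sum of the spaces $(c_{00}(\Delta),2^{-n}\|\cdot\|_n)$. By the Hahn–Banach theorem, each $f\in E^*$ is a norm convergent sum $\sum f_n$ with $f_n$ of order $n$. The partial sums have finite order. By (i) and (4.1), $f_n$ has countable support in each set $\{c_n\le j\}$.

(iii): Take $j$ such that $p$ contains $\{c_n\le j\}$. Since $p$ contains no member of $\mathcal C$, the claim follows from (i) and (4.1). $\square$

### 4.3 Complexity in the Bidual

Let $A_{m,j}$ be the set of $z\in E^{**}$ at distance at most $2^{-m}$ from some vector
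$$\sum_{l<k}a_le_{p_l},\quad\text{where } k\le j,\ |a_l|\le j,\text{ and each }p_l\text{ contains }\{c_m\le j\}. \tag{4.3}$$
Principal ultrafilters are allowed here. The map $p\mapsto e_p$ is continuous on $\beta\Delta$, so $A_{m,j}$ is compact. For non-empty $s\in\omega^{<\omega}$, put $A_s=\bigcap_{m<|s|}A_{m,s(m)}$.

**Proposition 4.5** ($F_{\sigma\delta}$ representation)**.** *$E=\bigcap_m\bigcup_jA_{m,j}$.*

*Proof.* The inclusion "$\subset$" holds because $c_{00}(\Delta)$ is norm dense in $E$. Conversely, let $z\in\bigcap_mA_{m,\sigma(m)}$, as witnessed by vectors $v_m$ of the form (4.3).

Fix $m$. Write $v_m=u+v$, where $u\in c_{00}(\Delta)$ and $v$ is a combination of non-zero vectors $e_p$ with $p$ free. Along each of these $p$, some $c_n$ is unbounded; otherwise Lemmas 4.2(iii) and 4.4 would give $e_p=0$. Choose $n\ge m$ which works for all of them, and let $G=\{c_n>\sigma(n)\}\setminus\operatorname{supp}u$.

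Then $P_Gv_m=v$ and $P_Gv_n=0$. Hence $\|v\|\le\|v_m-v_n\|\le 2\cdot2^{-m}$ and $\|z-u\|\le3\cdot2^{-m}$. Since $m$ was arbitrary, $z\in E$. $\square$

The same formula represents $E$ in any compactification of $E^{**}$. So $E$ and its closed subset $X_\Delta$ are $F_{\sigma\delta}$ spaces.

## 5 A Sufficient Condition for Absoluteness

A *colouring* is a map $d:\Delta\to\omega$. It *tames* $B\in\mathcal B$ if it is finite-to-one on $B\cap\Delta$. In this section we prove that it is enough to tame one branch at a time.

**Proposition 5.1** (Absoluteness)**.** *Suppose that for each branch $b$, some colouring tames all $B\in\mathcal B$ with $t_B\sqsubset b$. Then $E$ is absolutely $F_{\sigma\delta}$.*

### 5.1 Separation by $\sigma$-Compact Sets

For a colouring $d$, let $Z(d)$ be the linear span of those $e_p$ for which $p$ is free and $d$ is bounded along $p$. In the next lemma the colouring may depend on the point. The proof treats a finitely supported vector together with all its restrictions, a device familiar from closure-preserving covers by finite sets (cf. [Yak]).

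**Lemma 5.2** (Separation)**.** *Let $Q\subset E^{**}$. Suppose that for each $x\in E$ there is a colouring $d$ with $\operatorname{dist}(x+Z(d),Q)>0$. Then some $\sigma$-compact set contains $E$ and misses $Q$.*

*Proof.* We may assume $Q\neq\emptyset$. The function $r(x)=\sup_d\operatorname{dist}(x+Z(d),Q)$ is finite, positive and $1$-Lipschitz on $E$. For each $u\in c_{00}(\Delta)$, fix a colouring $d_u$ with
$$\operatorname{dist}(u+Z(d_u),Q)>r(u)/2.$$
Fix an enumeration of the rationals. For $j,n\ge1$, let $V_{j,n}$ consist of those $v\in c_{00}(\Delta)$ which satisfy:

- $v$ has at most $j$ non-zero coordinates, all among the first $j$ rationals;
- for every vector $u$ of the form $P_Gv$, we have $r(u)\ge2/n$, and $d_u\le j$ on $\operatorname{supp}v$.

These sets are bounded, so $H=\bigcup_{j,n}\big(\overline{V_{j,n}}^{\,w^*}+\frac1nB_{E^{**}}\big)$ is $\sigma$-compact.

Let $x\in E$. The set $\{P_Gx:G\subset\Delta\}$ is norm compact, so $r\ge3/n$ on it for some $n$. Take a finitely supported rational vector $v$ with $\|x-v\|\le1/n$. There are finitely many vectors $P_Gv$, and $r\ge2/n$ at each of them. So $v\in V_{j,n}$ for large $j$, and $x\in H$.

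Now let $z\in\overline{V_{j,n}}^{\,w^*}$ be the limit of an ultrafilter $\mathcal U$ on $V_{j,n}$. Write each $v\in V_{j,n}$ as $\sum_{l<k}a_le_{\gamma_l(v)}$, where the $\gamma_l(v)$ enumerate its support. On a set in $\mathcal U$, the numbers $k$ and $a_l$ do not depend on $v$. Thus $z=\sum_{l<k}a_le_{p_l}$, where $p_l$ is the image of $\mathcal U$ under $\gamma_l$.

Let $u$ be the sum of the terms with $p_l$ principal. For $\mathcal U$-almost all $v$ we have $u=P_{\operatorname{supp}u}v$. Hence $r(u)\ge2/n$, and $d_u$ is bounded along every $p_l$. It follows that $z\in u+Z(d_u)$ and $\operatorname{dist}(z,Q)>1/n$. Therefore $H\cap Q=\emptyset$. $\square$

### 5.2 Threads Seen by a Compactification

Fix a compactification $L$ of $E$. For $N\ge1$, say that $z\in E^{**}$ *$N$-charges* $B\in\mathcal B$ if
$$\|P_{B\cap\{c_N\ge i\}}z\|>1/N\quad\text{for all }i.$$
The sets $\{c_n\ge i\}$ increase with $n$ and decrease with $i$. So if $z$ does not $N$-charge $B$ for any $N$, then
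$$\lim_i\|P_{B\cap\{c_n\ge i\}}z\|=0\quad\text{for every }n. \tag{5.1}$$
Let $\Lambda_{N,s}$ be the set of all $t_B$ such that some $z\in\widehat{A_s}$ $N$-charges $B$. The families $\mathcal D_n$ were put into the norm for the sake of the next lemma.

**Lemma 5.3** (Boundedness)**.** *Let $\sigma\in\omega^\omega$ and $N\ge1$. For all large $m$, the set $\widehat{A_{\sigma|m}}$ is bounded and $\Lambda_{N,\sigma|m}$ is small.*

*Proof.* Both sets decrease with $m$. By Proposition 4.5, Lemma 3.2(iii) applies to the sets $A_{\sigma|m}$.

If no $\widehat{A_{\sigma|m}}$ is bounded, pick $z_m\in\widehat{A_{\sigma|m}}$ with $\|z_m\|\ge m$. By the uniform boundedness principle, there is $f\in E^*$ with $|z_m(f)|\to\infty$ along a subsequence. This subsequence has no cluster point, a contradiction. So some $\widehat{A_{\sigma|m}}$ is bounded; fix such an $m$.

Suppose that none of the sets $\Lambda_i=\Lambda_{N,\sigma|(m+i)}$ is small. Take $w_i$ and $\xi_i$ from Lemma 3.4. Choose $B_i\in\mathcal B$ with $t_{B_i}=w_i$, and $z_i\in\widehat{A_{\sigma|(m+i)}}$ which $N$-charges $B_i$.

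Only finitely many points of $B_i$ have height at most $\max_{l\le i}\xi_l$. Choose $k_i\ge i$ so large that $F_i=B_i\cap\{c_N\ge k_i\}$ contains none of them. For $i<l$, labels of points of $F_i$ differ at $\xi_i$ from labels of points of $F_l$. Hence the $F_i$ are disjoint and $\bigcup F_i\in\mathcal D_N$.

Pick $f_i\in B_{E^*}$, supported in $F_i$, with $z_i(f_i)>1/N$. Then
$$\sum_i|f_i(x)|\le\sum_{\gamma\in\bigcup F_i}|x(\gamma)|\le2^N\|x\|\quad\text{for }x\in E. \tag{5.2}$$
So the pointwise sum $f_S=\sum_{i\in S}f_i$ has norm at most $2^N$ for each $S\subset\omega$. The finitely additive measures $\mu_i(S)=z_i(f_S)$ are therefore uniformly bounded. Let $S$ be given by Lemma 3.3 with $\varepsilon=1/(2N)$. Then
$$z_i(f_{S\setminus k})>1/(2N)\quad\text{whenever } i\in S \text{ and } i\ge k.$$
By Lemma 3.2(iii), $(z_i)_{i\in S}$ has a cluster point $x\in E$. It satisfies $f_{S\setminus k}(x)\ge1/(2N)$ for all $k$, which contradicts (5.2). $\square$

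*Proof of Proposition 5.1.* We verify the assumption of Lemma 3.2(iv) for $L$. Let $\Lambda$ be the union of those sets $\Lambda_{N,s}$ which are small. Then $\Lambda$ is small.

**One colouring tames all $B$ with $t_B\in\Lambda$.** Take $\alpha$ and countably many branches witnessing that $\Lambda$ is small. Increase $\alpha$ so that these branches have distinct restrictions to $\alpha$. Colour the points of height at most $\alpha$ by an injective function of their height. A higher point lies in $\Gamma^b$ for at most one of the chosen branches $b$. If there is such a $b$, use the colouring assumed to exist for $b$. Otherwise use the colour $0$. The resulting colouring $d$ is as required. Put $d_m=\max(d,c_m)$.

**The $\sigma$-compact sets.** By Proposition 4.5 and Lemma 5.3, $E$ is contained in each of the sets
$$\bigcup_jA_{m,j},\qquad\bigcup\{A_s:\widehat{A_s}\text{ is bounded}\},\qquad\bigcup\{A_s:\Lambda_{N,s}\text{ is small}\}, \tag{5.3}$$
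where $m\ge0$ and $N\ge1$. For $s$ of length $m\geq1$, let
$$Q_s=\Big\{z\in\bigcap_{i<m}\widehat{A_{i,s(i)}}\ :\ \operatorname{dist}\big(z,(A_s\cap E)+Z(d_m)\big)\ge1/m\Big\},$$
the distance to the empty set being infinite.

We check that Lemma 5.2 applies to $Q_s$. For $x\in A_s\cap E$, the colouring $d_m$ works. If $x\in E\setminus A_s$, then $x$ is not in the closure of $Q_s$, by Lemma 3.2(ii). So there are $f_1,\dots,f_k\in B_{E^*}$ and $\eta>0$ with $\max_l|(z-x)(f_l)|\ge\eta$ for all $z\in Q_s$. Take a colouring $d'$ which is injective on the countable set $\bigcup_l\operatorname{supp}f_l$. Elements of $Z(d')$ vanish on all $f_l$, so $\operatorname{dist}(x+Z(d'),Q_s)\ge\eta$.

Thus each $Q_s$ misses a $\sigma$-compact set containing $E$. It remains to prove the following claim.

**If $y\notin E$ and $R(y)$ meets all the sets (5.3), then $R(y)\subset Q_s$ for some $s$.** Such a fibre is bounded, and its points $N$-charge only threads $B$ with $t_B\in\Lambda$, for every $N$. Choose $\sigma$ such that $R(y)$ meets each $A_{i,\sigma(i)}$. Then $R(y)\subset\bigcap_i\widehat{A_{i,\sigma(i)}}$. If the claim fails, then for each $m\geq 1$ there are
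$$z_m\in R(y),\quad x_m\in A_{\sigma|m}\cap E,\quad v_m\in Z(d_m)\quad\text{with}\quad\|z_m-x_m-v_m\|<1/m.$$

Write $v_m=v_m'+v_m''$, where $v_m'$ collects the terms $ae_p$ in which $p$ contains a member of $\mathcal B$. Let $G$ be the union of these finitely many members. None of them is tamed by $d$, because $d$ is bounded along a free ultrafilter containing it. Hence their labels lie outside $\Lambda$, and (5.1) holds for each of them with $z=z_m$.

By Lemma 4.2(iii), some $c_n$ is unbounded along all the ultrafilters occurring in $v'_m$. Put $G_i=G\cap\{c_n\ge i\}$. Then $P_{G_i}v_m=v_m'$ for all $i$. On the other hand, $P_{G_i}z_m\to0$ in norm by (5.1), and $P_{G_i}x_m\to0$ in norm because $x_m\in E$. It follows that $\|v_m'\|\le1/m$, so
$$\|z_m-x_m-v_m''\|<2/m.$$

The sequences $(z_m)$ and $(x_m)$ are bounded, hence so is $(v''_m)$. By Lemma 4.4(iii), $v_m''$ vanishes on all functionals of order at most $m$. So $v_m''\to0$ in the weak$^*$ topology, by Lemma 4.4(ii).

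The sequence $(x_m)$ has a cluster point in $\bigcap_mA_{\sigma|m}\subset E$. This is then a cluster point of $(z_m)$ as well, so it lies in $R(y)$. This contradicts Lemma 3.2(i). $\square$

## 6 A Sufficient Condition for Non-Absoluteness

**Proposition 6.1** (Non-absoluteness)**.** *Let $b$ be a branch, and let $M\subset\omega^\omega$ be a set which is not $\sigma$-bounded. Suppose that for each $\tau\in M$ the set*
$$S_\tau=\{\delta<\omega_1:\Delta\text{ contains all points with label }b|\delta\text{ and type }\tau\}$$
*is stationary. Then neither $X_\Delta$ nor $E_\Delta$ is absolutely $\mathcal F$-Borel.*

We keep these assumptions throughout the section, and put $\Omega=\Delta\cap\Gamma^b$. For $\tau\in M$, call $G\subset\Omega$ *$\tau$-rich* if there is $\alpha<\omega_1$ with the following property: each finite thread $q\subset\Omega$ starting above height $\alpha$ extends to a thread $q^\frown\gamma$, with $\gamma\in G$ of type $\tau$.

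**Lemma 6.2** (Rich pieces)**.** *If $\tau\in M$ and $\Omega=\bigcup_{j\in\omega}G_j$, then some $G_j$ is $\tau$-rich.*

*Proof.* Suppose not. Let $Q_j$ be the set of finite threads in $\Omega$ which cannot be extended by a point of $G_j$ of type $\tau$. Each $Q_j$ contains threads starting arbitrarily high. So there is a club of limit ordinals $\delta$ such that, for all $j$ and all $\alpha<\delta$, some thread in $Q_j$ has all its heights in $(\alpha,\delta)$.

Take such a $\delta$ in $S_\tau$. Choose $q_j\in Q_j$, each lying entirely above the previous one, with heights converging to $\delta$. There is a point $\gamma$ with label $b|\delta$, type $\tau$ and $\pi_\gamma=\{q_j:j\in\omega\}$. It belongs to $\Omega$, hence to some $G_j$. But $q_j{}^\frown\gamma$ is a thread, contrary to $q_j\in Q_j$. $\square$

The induction in the next proof adapts [Tal2, Lemma 1]; see also its presentation in [Kov, Chapter IV].

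*Proof of Proposition 6.1.* By Lemma 3.1, it suffices to treat $X_\Omega$. We identify $e_\gamma$ with $\gamma$.

By (4.1) and Lemma 4.4(i), the complement of any neighborhood of $0$ in $X_\Omega$ is covered by finitely many members of $\mathcal C$. Conversely, summation over $F\in\mathcal C$ is a continuous functional, so $X_\Omega\setminus F$ is a neighborhood of $0$.

For each $B\in\mathcal B$ with $B\cap\Omega$ infinite, add a point $x_B$ to the discrete space $\Omega$. Its basic neighborhoods consist of $x_B$ and a cofinite part of $B\cap\Omega$. By Lemma 4.2(i), the resulting space is Hausdorff and locally compact. Let $K$ be its one-point compactification, with $0$ as the point at infinity. By the previous paragraph, $K$ is a compactification of $X_\Omega$.

For $Y\subset K$, let $Y^\dagger$ be the set of $\tau\in M$ such that $Y\cap\Omega$ is not a countable union of sets which fail to be $\tau$-rich. This operation is monotone and commutes with countable unions. By Lemma 6.2, $X_\Omega^\dagger=M$.

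Let $\mathcal Y$ be the family of those $Y\subset K$ which have the following property.

> For every $M'\subset Y^\dagger$ which is not $\sigma$-bounded, there are an infinite $\Sigma\subset M'$, closed and discrete in $\omega^\omega$, and $\tau$-rich sets $G_\tau$ for $\tau\in\Sigma$, such that the following holds. If $B\in\mathcal B$ contains a point of $G_\tau$ of type $\tau$ for each $\tau\in\Sigma$, then $x_B\in Y$.

We show that $\mathcal Y$ contains all $\mathcal F$-Borel sets. In each case let $M'$ be as above.

*Closed sets.* The closure of $M'$ is not compact, so $M'$ has an infinite subset $\Sigma$ which is closed and discrete in $\omega^\omega$. Take $G_\tau=Y\cap\Omega$. Any $B$ in question meets $Y\cap\Omega$ in an infinite set, so $x_B\in Y$.

*Unions.* Let $Y=\bigcup Y_n$ with $Y_n\in\mathcal Y$. Some $M'\cap Y_n^\dagger$ is not $\sigma$-bounded. The witnesses for this set and $Y_n$ work for $M'$ and $Y$.

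*Intersections.* Let $Y=\bigcap Y_n$ with $Y_n\in\mathcal Y$, and put $M_{i,j}=\{\tau\in M':\tau(i)=j\}$. There is $i$ such that $M_{i,j}$ fails to be $\sigma$-bounded for infinitely many values $j=j_0,j_1,\dots$. Otherwise, removing all the $\sigma$-bounded sets $M_{i,j}$ from $M'$ would leave a relatively compact set. Take witnesses $\Sigma_n$ and $(G_\tau)_{\tau\in\Sigma_n}$ for $Y_n$ and $M_{i,j_n}$. The sets $\Sigma_n$ lie in distinct members of a clopen partition of $\omega^\omega$. So $\Sigma=\bigcup\Sigma_n$ is closed and discrete, and these sets together are witnesses for $Y$.

Suppose now that $X_\Omega\in\mathcal Y$, and take witnesses $\Sigma$, $(G_\tau)$ for $M'=M$. As $\Sigma$ is countable, a single $\alpha$ witnesses that all the $G_\tau$ are rich. Enumerate $\Sigma$ without repetitions as $\tau^1,\tau^2,\dots$. Pick $\tau^0\in M$ and $\delta\in S_{\tau^0}$ with $\delta>\alpha$.

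Start with the point $\gamma_0=(b|\delta,(\tau^n)_n,\emptyset)\in\Omega$. Extend it successively to threads $(\gamma_0,\dots,\gamma_n)$, with $\gamma_n\in G_{\tau^n}$ of type $\tau^n$. The resulting infinite thread $B$ is admissible. Hence $x_B\in X_\Omega$, which is absurd. So $X_\Omega$ is not $\mathcal F$-Borel in $K$. $\square$

## 7 Proofs of the Main Results

### 7.1 Results in ZFC

*Proof of Theorem 2.1.* Let $\Delta=\{\gamma:t_\gamma\in W\}$. Part (i) was proved in Section 4. Part (iii) is Proposition 6.1 with $M=\omega^\omega$.

For (ii), fix a branch $b$, and put $\Omega=\Delta\cap\Gamma^b$. Since $W$ is thin, there is a club $C$ which contains the height of no point of $\Omega$. For $\gamma\in\Omega$, let $\rho(\gamma)$ be the least element of $C$ above $h(\gamma)$.

Suppose that $\beta\in\Omega$ occurs in a thread from $\pi_\gamma$ and that $\rho(\beta)\neq\rho(\gamma)$. Then
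$$h(\beta)<\sup(C\cap h(\gamma))<h(\gamma).$$
So for each $\gamma$ there are only finitely many such $\beta$. By recursion on height, choose $d_1(\gamma)\in\omega$ different from $d_1(\beta)$ for all of them.

Next, fix injections $i_\rho:\rho\to\omega$ for $\rho\in C$, and put $d_2(\gamma)=i_{\rho(\gamma)}(h(\gamma))$. The map $(d_1,d_2):\Omega\to\omega^2$ is injective on the part of any thread lying in $\Omega$. Identify $\omega^2$ with $\omega$ and extend the map arbitrarily to $\Delta$. This colouring tames all $B$ with $t_B\sqsubset b$. Proposition 5.1 and Lemma 3.1 finish the proof. $\square$

*Proof of Theorem 2.5.* Say that $\tau\in\omega^\omega$ *occurs* in a transfinite binary sequence $t$ if, for some $\xi$ with $\xi+\omega\le|t|$, the sequence $(t(\xi+n))_{n\in\omega}$ equals $0^{\tau(0)}1\,0^{\tau(1)}1\cdots$. The required space is $E_\Delta$, where
$$\Delta=\{\gamma\in\Gamma:\tau_\gamma\text{ occurs in }t_\gamma\}.$$

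Assume $\mathfrak b>\omega_1$, and let $b$ be a branch. At most $\omega_1$ sequences occur in $b$, so they are covered by compact sets $K_n$, $n\in\omega$. Colour $\gamma\in\Delta\cap\Gamma^b$ by the least $n$ with $\tau_\gamma\in K_n$. The types along a member of $\mathcal B$ have no cluster point, so this tames all $B$ with $t_B\sqsubset b$. Hence Proposition 5.1 applies.

If $\mathfrak b=\omega_1$, take a set $M$ of size $\omega_1$ which is not $\sigma$-bounded, and a branch $b$ in which all its elements occur. Each $S_\tau$, $\tau\in M$, contains a final segment of $\omega_1$. Hence Proposition 6.1 applies. $\square$

*Proof of Corollary 2.6.* Let $S\subset\omega_1$ be stationary and co-stationary. The forcing of [BHK] adds a club contained in $S$ and no countable sequences of ordinals. So it does not change $\Gamma$ or the norm. Vectors and functionals have countable support, so for $W$ in the ground model it changes neither $E_W$ nor $E_W^*$.

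Let $W_0=\{t:|t|\notin S\}$. This set is thin in the extension but not in the ground model.

Let $W_1$ consist of those $t$ of limit length for which $t^{-1}(1)$ is a subset of $S$, closed and unbounded in $|t|$. A branch meets $W_1$ stationarily often exactly when it is the characteristic function of a club contained in $S$. So $W_1$ is thin in the ground model but not in the extension. By Theorem 2.1, we can take $E_i=E_{W_i}$. $\square$

### 7.2 Complexity of the Class of Absolute Spaces

**Lemma 7.1** (Upper bound)**.** *The class of codes of absolute $F_{\sigma\delta}$ spaces is $\Pi^1_2$.*

*Proof.* Being a code of a regular $T_1$ space is first-order, and the Lindelöf property needs one universal set quantifier. So we may restrict attention to codes of regular Lindelöf spaces $X$.

Each cozero set of $X$ is a countable union of basic sets, so $|C(X)|\le\mathfrak c$. Hence every compactification of $X$ is the closure of $\Phi[X]$ for some embedding $\Phi:X\to[0,1]^{\mathbb H}$. Such a $\Phi$ is coded by a subset of $\mathbb H$, and being an embedding is first-order.

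Thus $X$ is absolutely $F_{\sigma\delta}$ if and only if for every $\Phi$ there are covers $\{F_{n,j}:j\in\omega\}$ of $X$, $n\in\omega$, with
$$\bigcap_n\overline{\Phi[F_{n,\sigma(n)}]}\subset\Phi[X]\quad\text{for all }\sigma\in\omega^\omega. \tag{7.1}$$

It remains to see that (7.1) is first-order. A *box* is a basic open subset of the cube, given by rational intervals in finitely many coordinates. Since $X$ is Lindelöf, each point outside $\Phi[X]$ is missed by some countable cover of $\Phi[X]$ by boxes. By compactness, (7.1) is therefore equivalent to the following statement.

For each $\sigma$ and each sequence $(O_i)$ of boxes covering $\Phi[X]$, the cube is covered by finitely many boxes, each of which is one of the $O_i$ or misses some $\Phi[F_{n,\sigma(n)}]$.

Whether finitely many boxes cover the cube depends only on finitely many coordinates. So this statement quantifies only over elements of $\mathbb H$. $\square$

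The next argument is the usual way of obtaining reductions from a reflecting diamond; compare [FMR1].

**Lemma 7.2** (Hardness of thinness)**.** *Assume $(\sharp)$. For each $\Pi^1_2$ class $\mathcal P$ there is a definable map $A\mapsto W(A)\subset T$ such that $A\in\mathcal P$ if and only if $W(A)$ is thin.*

*Proof.* Let $\mathcal P$ be given by (2.1). Using CH, fix a bijection between $\mathbb H$ and $\omega_1$. Let $\mathfrak A$ be the resulting copy of $(\mathbb H,\in,A_0,A)$ on $\omega_1$. Define $W(A)$ as the set of all $t\in2^\delta$, $\omega\le\delta<\omega_1$, such that
$$(\mathfrak A|\delta,\ t^{-1}(1),\ V)\models\neg\varphi\quad\text{for all }V\in\mathcal N_\delta.$$
This map is definable, with a parameter coding $A_0$, the bijection and $(\mathcal N_\delta)$.

Let $b$ be a branch and $U=b^{-1}(1)$. Suppose that $(\mathfrak A,U,V)\models\varphi$ for some $V$. For all $\delta$ in a club, $V\cap\delta\in\mathcal N_\delta$ and the restriction of $(\mathfrak A,U,V)$ to $\delta$ is an elementary substructure. For these $\delta$ we have $b|\delta\notin W(A)$.

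If there is no such $V$, apply $(\sharp)$(b) to $(\mathfrak A,U)$ and $\neg\varphi$. It gives $b|\delta\in W(A)$ for stationarily many $\delta$. Hence $W(A)$ is thin exactly when each $U$ admits a suitable $V$. $\square$

*Proof of Theorem 2.3.* The upper bound is Lemma 7.1.

Elements of $E_\Gamma$ and $E_\Gamma^*$ are countably supported functions on $\Gamma\subset\mathbb H$, so we may regard them as elements of $\mathbb H$. In particular, the weak topology has a base of size $\mathfrak c$. Take a code of $E_\Gamma$ and the map $\gamma\mapsto t_\gamma$ as a parameter. By restriction, codes of $E_W$ and $X_W$ depend definably on $W$. Now (i) follows from Lemma 7.2 and Theorem 2.1, for either family of spaces.

Suppose that (ii) fails for one of the two families. By Theorem 2.1, the thin sets then form a $\Sigma^1_2$ class. By Lemma 7.2, every $\Pi^1_2$ class is $\Sigma^1_2$.

This is refuted by the usual diagonal argument. There is a $\Sigma^1_2$ relation $\mathcal S(C,A)$ whose sections $\mathcal S(C,\cdot)$ include all $\Sigma^1_2$ classes. Indeed, let $C$ code the sentence and the parameter. The satisfaction relation is the unique subset of $\mathbb H$ obeying Tarski's clauses, so it can be absorbed into the inner set quantifier. The class $\{A:\neg\mathcal S(A,A)\}$ is then $\Pi^1_2$ but not $\Sigma^1_2$. $\square$

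## References

[AAM1] S. A. Argyros, A. D. Arvanitakis and S. K. Mercourakis. Talagrand's $K_{\sigma\delta}$ problem. *Topology Appl.* 155:1737–1755, 2008.

[AAM2] S. A. Argyros, A. D. Arvanitakis and S. K. Mercourakis. Reznichenko families of trees and their applications. *J. Math. Anal. Appl.* 350:792–810, 2009.

[BHK] J. E. Baumgartner, L. A. Harrington and E. M. Kleinberg. Adding a closed unbounded set. *J. Symbolic Logic* 41:481–482, 1976.

[Dev] K. J. Devlin. The combinatorial principle $\diamondsuit^\sharp$. *J. Symbolic Logic* 47:888–899, 1982.

[FMR1] G. Fernandes, M. Moreno and A. Rinot. Inclusion modulo nonstationary. *Monatsh. Math.* 192, 2020. arXiv:1906.10066.

[FMR2] G. Fernandes, M. Moreno and A. Rinot. Fake reflection. *Israel J. Math.* 245, 2021. arXiv:2003.08340.

[Fro] Z. Frolík. On the descriptive theory of sets. *Czechoslovak Math. J.* 13:335–359, 1963.

[HM] A. Hajnal and A. Máté. Set mappings, partitions, and chromatic numbers. In *Logic Colloquium '73*, 347–379. North-Holland, 1975.

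[HS] P. Holický and J. Spurný. Perfect images of absolute Souslin and absolute Borel Tychonoff spaces. *Topology Appl.* 131:281–294, 2003.

[JK] H. J. K. Junnila and H.-P. A. Künzi. Characterizations of absolute $F_{\sigma\delta}$-sets. *Czechoslovak Math. J.* 48:55–64, 1998.

[KK] O. Kalenda and V. Kovařík. Absolute $F_{\sigma\delta}$ spaces. *Topology Appl.* 233:44–51, 2018.

[Kov] V. Kovařík. *Absolute and non-absolute $\mathcal F$-Borel spaces.* Doctoral thesis, Charles University, 2018. arXiv:1805.01635.

[Ros] H. P. Rosenthal. On relatively disjoint families of measures, with some applications to Banach space theory. *Studia Math.* 37:13–36, 1970.

[Tal1] M. Talagrand. Espaces de Banach faiblement $\mathcal K$-analytiques. *Ann. of Math.* 110:407–438, 1979.

[Tal2] M. Talagrand. Choquet simplexes whose set of extreme points is $K$-analytic. *Ann. Inst. Fourier* 35:195–206, 1985.

[Yak] N. N. Yakovlev. On bicompacta in $\Sigma$-products and related spaces. *Comment. Math. Univ. Carolin.* 21:263–283, 1980.
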